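\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\farey}{\mathscr F}
\newcommand{\li}{\operatorname{Li}_2}
\newcommand{\res}{\operatorname*{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotics for Rademacher's coefficients from their generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Sullivan found a complete asymptotic expansion, as $N\to\infty$, for partial fraction coefficients of $\prod_{j=1}^N(1-q^j)^{-1}$, and so disproved a conjecture of Rademacher. We give a short proof of his theorem. Summed over $N$, the coefficients have an exact generating function, and a zero of the continued dilogarithm appears as its nearest singularity. The expansion then follows from one residue calculation and integration by parts. No saddle-point analysis or numerical verification is needed.
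\end{abstract}

\section{Introduction}

\subsection{Rademacher's coefficients}

Put $(q)_N:=(1-q)(1-q^2)\cdots(1-q^N)$. Its reciprocal generates the partitions with at most $N$ parts, and Rademacher's coefficients $C_{hk\ell}(N)$ are defined by
\begin{equation}\label{pf}
\frac1{(q)_N}=\sum_{h/k\in\farey_N}\ \sum_{\ell=1}^{\lfloor N/k\rfloor}\frac{C_{hk\ell}(N)}{(q-e^{2\pi ih/k})^\ell}.
\end{equation}
Here $\farey_N$ is the set of reduced fractions in $[0,1)$ with denominator at most $N$, and we set $C_{hk\ell}(N)=0$ for $\ell>N/k$. Rademacher \cite[p.~302]{Ra} expected each coefficient to converge, as $N\to\infty$, to its counterpart in his decomposition of the infinite product. The computations of Sills and Zeilberger \cite{SZ} pointed instead to oscillations of exponentially growing size.

These oscillations are governed by the solution $w_0\approx0.916-0.182i$, unique in the unit disc, of
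\begin{equation}\label{w0}
\li(w)=2\pi i\log w .
\end{equation}
As usual $\operatorname{Li}_n(x):=\sum_{r\ge1}x^r/r^n$, and logarithms and square roots take their principal values. We also need $z_0:=1+\log(1-w_0)/(2\pi i)$.

\subsection{Main results}

Our purpose is to give a simple proof of the main theorem of \cite{OS1}.

\begin{theorem}[{O'Sullivan \cite[Theorem 1.4]{OS1}}]\label{main}
Let $\ell$ and $m$ be positive integers. With the explicit coefficients $c_{\ell,\nu}$ of \eqref{cdef} below,
\begin{multline}\label{maineq}
C_{01\ell}(N)+\sum_{0<h/k\in\farey_{100}}\ \sum_{j=1}^\ell(e^{2\pi ih/k}-1)^{\ell-j}C_{hkj}(N)\\
=\Re\left[\frac{w_0^{-N}}{N^{\ell+1}}\left(c_{\ell,0}+\frac{c_{\ell,1}}N+\dots+\frac{c_{\ell,m-1}}{N^{m-1}}\right)\right]+O\left(\frac{|w_0|^{-N}}{N^{\ell+m+1}}\right).
\end{multline}
The implied constant depends only on $\ell$ and $m$, and $c_{\ell,0}=-2z_0e^{-\pi iz_0}(2\pi iz_0)^{\ell-1}$.
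\end{theorem}

To describe the coefficients, let $B_n$ be the Bernoulli numbers and define rational functions $a_j(x)$ by the formal identity
\begin{equation}\label{aone}
\sum_{j\ge0}a_j(x)t^j=e^t(e^t-1)^{\ell-1}\exp\Bigl(-\sum_{n\ge1}\frac{B_{2n}}{(2n)!}\operatorname{Li}_{2-2n}(x)\,t^{2n-1}\Bigr).
\end{equation}
We will see that
\begin{equation}\label{gdef}
g(x):=\frac1{\sqrt{1-x}}\sum_{j\ge0}a_j(x)\frac{\bigl(2\pi i\log x-\li(x)\bigr)^{j+1}}{(j+1)!}
\end{equation}
is holomorphic near $w_0$. Then
\begin{equation}\label{cdef}
c_{\ell,\nu}:=\frac1{\pi i}\,(D^{\ell+\nu}g)(w_0)\qquad\text{for}\qquad D:=x\frac d{dx}.
\end{equation}
This is a finite formula, since by \eqref{w0} only the terms of \eqref{gdef} with $j<\ell+\nu$ contribute.

We treat the terms on the left of \eqref{maineq} separately, which gives a stronger statement.

\begin{theorem}\label{sep}
Let $\ell$ and $m$ be positive integers.
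\begin{enumerate}
\item For fixed $h/k$ and $0<\rho<|w_0|^{1/k}$ we have $C_{hk\ell}(N)=O(\rho^{-N})$.
\item The single coefficient $C_{01\ell}(N)$ has the expansion on the right of \eqref{maineq}.
\end{enumerate}
\end{theorem}

\begin{cor}
For every $\ell\ge1$ the sequence $C_{01\ell}(N)$ is unbounded, so Rademacher's conjecture fails.
\end{cor}

\begin{proof}
The number $\omega:=|w_0|/w_0$ is not real (Proposition \ref{curve}), so any $u\in\C$ is a fixed linear combination of $\Re u$ and $\Re(\omega u)$. Hence $\Re(c\,\omega^N)\to0$ only if $c=0$. Now use Theorem \ref{sep}(ii) with $c_{\ell,0}\ne0$ and $|w_0|<1$.
\end{proof}

The same observation shows that \eqref{maineq} determines its coefficients. The numbers \eqref{cdef} are therefore those of \cite{OS1}.

It is the proof of these results that is new here. Independently of \cite{OS1}, Drmota and Gerhold \cite{DG} obtained the case $m=1$ of Theorem \ref{sep}(ii) with a weaker error term. The full statement (ii) was Conjecture 1.5 of \cite{OS1}. O'Sullivan later combined the two approaches in \cite{OS20} and expanded every Laurent coefficient of $1/(q)_N$ at every root of unity. That paper is the closest earlier work, and its results contain Theorem \ref{sep}.

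\subsection{Method of proof}

The earlier proofs approximate a product with a large number of factors and then apply the saddle-point method. In \cite{OS1} this takes Euler--Maclaurin summation with a number of terms proportional to $N$, a numerically verified path through the saddle-point, and a second paper \cite{OS2} for the remaining Farey fractions. In \cite{DG} it takes Mellin transforms, together with separate computer-assisted estimates where the contour crosses $|q|=1$. The proof in \cite{OS20} builds on both.

We never estimate $(q)_N$. We study instead
\[
G(x):=\sum_{N\ge0}C_{hk\ell}(N)\,x^N .
\]
Euler's identity for $\sum_N x^N/(q)_N$ expresses $G$ exactly through convolutions, over $0\le s\le1$, of an explicit kernel $K(x,s)$. The poles of this kernel occur when $x^k$ lies on one curve or its conjugate, and a consideration of signs shows that the point of this curve nearest the origin is its endpoint $w_0$. This gives Theorem \ref{sep}(i). The residues of $K$ along the curve give (ii).

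Several of the tools are borrowed. The kernel is a Borel transform of the asymptotic series of $\log\prod_{n\ge0}(1-xq^n)^{-1}$. For $k=1$ its closed form is a variant of the formula of Garoufalidis and Kashaev \cite[Theorem 1.1]{GK}; see also Marmi and Sauzin \cite{MaS}. The splitting in Section \ref{secsplit} is an elementary version of the way \'Ecalle's theory of resurgence finds the first singularity of a convolution exponential; see \cite{MiS}. Reading asymptotics from the nearest singularities is Darboux's principle. No result from these sources is assumed. Beyond basic analysis we use only Euler's identity, the partial fractions of the cotangent, and Brouwer's fixed point theorem in the plane.

\section{Preliminary material}

\subsection{Summing the residues over $N$}

Fix $h/k$ and $\ell$, and write $\zeta:=e^{2\pi ih/k}$. Putting $q=\zeta e^t$ in \eqref{pf} gives
\begin{equation}\label{resid}
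C_{hk\ell}(N)=\res_{q=\zeta}\frac{(q-\zeta)^{\ell-1}}{(q)_N}
=\zeta^\ell\res_{t=0}\frac{e^t(e^t-1)^{\ell-1}}{(\zeta e^t)_N}.
\end{equation}
Euler's identity $\sum_{N\ge0}x^N/(q)_N=\prod_{n\ge0}(1-xq^n)^{-1}$ may be written as
\begin{equation}\label{euler}
\sum_{N\ge0}\frac{x^N}{(q)_N}=\exp\Bigl(\sum_{r\ge1}\frac{x^r}{r(1-q^r)}\Bigr).
\end{equation}
The coefficient of each power of $x$ is rational in $q$. We may therefore substitute $q=\zeta e^t$ and regard \eqref{euler} as an identity of formal power series in $x$ whose coefficients are Laurent series in $t$.

The partial fraction expansion of the cotangent says that $1/(1-e^u)=1/2+\sum_{n\in\Z}1/(2\pi in-u)$, summed symmetrically. Thus
\[
\frac1{1-\zeta^re^{rt}}=\frac12+\sum_{n\equiv-hr\bmod k}\frac1{2\pi in/k-rt},
\]
where the term $n=0$ is present exactly when $k\mid r$. Expanding in powers of $t$, we find that the exponent in \eqref{euler} is $L(x)/t+A(x)+\sum_{j\ge1}b_j(x)t^j$ with
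\begin{gather}
L(x):=-\frac{\li(x^k)}{k^2},\qquad A(x):=\sum_{k\mid r}\frac{x^r}{2r}+\sum_{k\nmid r}\frac{x^r}{r(1-\zeta^r)},\notag\\
b_j(x):=\sum_{n\ne0}\Bigl(\frac k{2\pi in}\Bigr)^{j+1}\sum_{\substack{r\ge1\\ hr\equiv-n\bmod k}}r^{j-1}x^r.\label{bdef}
\end{gather}
These functions are holomorphic for $|x|<1$ and vanish at $0$. Define $a_j(x)$ by the formal identity
\begin{equation}\label{adef}
\sum_{j\ge0}a_j(x)t^j=e^t(e^t-1)^{\ell-1}\exp\Bigl(\sum_{j\ge1}b_j(x)t^j\Bigr).
\end{equation}
The residue of $t^je^{L/t}$ is $L^{j+1}/(j+1)!$. So \eqref{resid} and \eqref{euler} give, as formal power series in $x$,
\begin{equation}\label{formal}
G(x)=\zeta^\ell e^{A(x)}\sum_{j\ge0}a_j(x)\frac{L(x)^{j+1}}{(j+1)!}.
\end{equation}
When $k=1$ we have $e^{A(x)}=(1-x)^{-1/2}$, and \eqref{adef} agrees with \eqref{aone} because $1/(1-e^u)=-\sum_{n\ge0}B_nu^{n-1}/n!$. For example, with $k=\ell=1$ formula \eqref{formal} begins $-x-\frac14x^2-\frac{17}{72}x^3+\cdots$.

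\subsection{A curve ending at the dilogarithm zero}

We place \eqref{w0} in the family of equations
\begin{equation}\label{fam}
x=\exp\Bigl(\frac{s\li(x)}{2\pi i}\Bigr)\qquad(|x|<1,\ -1\le s\le1).
\end{equation}
The case $s=1$ is part of O'Sullivan's classification \cite{OS3} of the dilogarithm's zeros. We need to know how the solution moves with $s$.

\begin{prop}\label{curve}
For $0<s\le1$, equation \eqref{fam} has exactly one solution $w=w(s)$. It satisfies $\Im w<0$ and $s\li(w)=2\pi i\log w$, so that $w(1)=w_0$. The function $w(s)$ is continuously differentiable with
\begin{equation}\label{wprime}
\frac{w'(s)}{w(s)}=\frac{\li(w)}{2\pi i+s\log(1-w)},
\end{equation}
and $|w(s)|$ is strictly decreasing.
\end{prop}

\begin{proof}
Since $|\li(x)|\le\pi^2/6$ for $|x|\le1$, the exponent in \eqref{fam} has modulus at most $\pi/12$. At a solution it therefore equals $\log x$.

Let $S$ be the closed sector $\{re^{-i\theta}:0\le r\le1,\ 0\le\theta\le\pi/3\}$. If $x\in S$ and $0<|x|<1$, then $|1-x|^2\le1-|x|+|x|^2<1$. Also $\arg(1-x)\ge0$, with equality only for real $x$. From $\li(x)=-\int_0^1\log(1-ux)\,du/u$ we obtain
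\begin{equation}\label{signs}
\Re\li(x)>0,\qquad\Im\li(x)\le0\qquad(0\ne x\in S),
\end{equation}
the second inequality being strict for nonreal $x$. The right side of \eqref{fam} has modulus $\exp(s\Im\li(x)/2\pi)$ and argument $-s\Re\li(x)/2\pi$. So it maps $S$ continuously into itself, and has a fixed point $w$ by Brouwer's theorem. Clearly $w\ne0$. Then \eqref{signs} gives first $\arg w<0$ and next $|w|<1$.

The logarithm of any solution is a zero of $F(v):=2\pi iv-s\li(e^v)$ in the half-plane $\Re v<0$. There $F'(v)=2\pi i+s\log(1-e^v)$ has positive imaginary part, and integrating $F'$ along segments shows that $F$ is injective (the Noshiro--Warschawski argument). This proves uniqueness, and the implicit function theorem gives \eqref{wprime}.

Finally, the numerator on the right of \eqref{wprime} lies in the open fourth quadrant by \eqref{signs}. The denominator lies in the open second quadrant because $|1-w|<1$. Hence $\frac d{ds}\log|w|=\Re(w'/w)<0$.
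\end{proof}

By conjugation, the only solution of \eqref{fam} for $s<0$ is $\overline{w(-s)}$. For $s=0$ there is none.

\section{Expressing $G(x)$ by convolutions}

\subsection{An exact formula}

For $n\ne0$ let $r_n\in\{1,\dots,k\}$ satisfy $hr_n\equiv-n\bmod k$. Define
\begin{equation}\label{Kdef}
K(x,s):=\frac{\li(x^k)}{4\pi^2}\sum_{n\ne0}\frac1{n^2}\,\frac{y_n^{r_n}}{1-y_n^k}
\qquad\text{for}\qquad y_n:=x\exp\Bigl(-\frac{s\li(x^k)}{2\pi ikn}\Bigr).
\end{equation}
Write $e^t(e^t-1)^{\ell-1}=\sum_{j\ge0}e_jt^j$ and put
\[
f(x,s):=\sum_{j\ge0}e_j\frac{(sL(x))^{j+1}}{(j+1)!},
\]
which is holomorphic for $|x|<1$ and $s\in\C$. Let $*$ be convolution in the variable $s$, so that $(\phi*\psi)(s):=\int_0^s\phi(u)\psi(s-u)\,du$ along the straight segment, and set
\begin{equation}\label{Hdef}
H:=f+K*f+\frac{K*K*f}{2!}+\dots=\sum_{p\ge0}\frac{K^{*p}*f}{p!}.
\end{equation}
If $|K|,|f|\le M$ on the segment from $0$ to $s$, then
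\begin{equation}\label{volt}
|(K^{*p}*f)(x,s)|\le M^{p+1}|s|^p.
\end{equation}
So \eqref{Hdef} converges uniformly as long as $K$, $f$ and $s$ stay bounded, and it preserves holomorphy in $x$.

\begin{prop}\label{exact}
The function $H$ is holomorphic on $\Omega:=\{(x,s)\in\C^2:|x|e^{|s|}<1\}$, where
\begin{equation}\label{Hser}
H(x,s)=\sum_{j\ge0}a_j(x)\frac{(sL(x))^{j+1}}{(j+1)!}.
\end{equation}
Consequently $G(x)=\zeta^\ell e^{A(x)}H(x,1)$ for $|x|<1/e$.
\end{prop}

\begin{proof}
On $\Omega$ we have $|y_n|\le|x|e^{|s|}<1$. Hence $K$ is holomorphic there, and so is $H$ by \eqref{volt}. Expanding the geometric series in \eqref{Kdef} and then the exponentials gives
\[
K(x,s)=L\sum_{n\ne0}\Bigl(\frac k{2\pi in}\Bigr)^2\sum_{\substack{r\ge1\\ hr\equiv-n\bmod k}}x^r\exp\Bigl(\frac{rksL}{2\pi in}\Bigr)
=\sum_{\nu\ge1}b_\nu(x)\frac{L^\nu s^{\nu-1}}{(\nu-1)!}
\]
by \eqref{bdef}. The rearrangement is justified by the convergence of $\sum_nn^{-2}\sum_r(|x|e^{|s|})^r$. The beta integral shows that
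\[
\frac{L^\nu s^{\nu-1}}{(\nu-1)!}*\frac{(sL)^{j+1}}{(j+1)!}=\frac{(sL)^{\nu+j+1}}{(\nu+j+1)!}.
\]
Thus, under the correspondence $t^j\mapsto(sL)^{j+1}/(j+1)!$, multiplication by $\sum_\nu b_\nu t^\nu$ becomes convolution with $K$. Comparing \eqref{adef} with \eqref{Hdef}, we see that \eqref{Hser} is the Taylor series of $H$ in $s$. As such it converges locally uniformly on $\Omega$. Taking $s=1$ and using \eqref{formal} proves the last statement.
\end{proof}

\subsection{The radius of convergence}

\begin{lemma}\label{nopole}
Let $0<\sigma\le1$ and $0<\rho<|w(\sigma)|^{1/k}$. For real $s$ with $|s/n|\le\sigma$, the $n$th term of \eqref{Kdef} is holomorphic on $|x|\le\rho$. It is $O(n^{-2})$ there, uniformly in $x$, $s$ and $n$.
\end{lemma}

\begin{proof}
With $\lambda=s/n$, the denominator is $1-x^k\exp(-\lambda\li(x^k)/2\pi i)$. It vanishes exactly when $x^k$ solves \eqref{fam} with parameter $\lambda$. By Proposition \ref{curve} this does not happen on the compact set $|x|\le\rho$, $-\sigma\le\lambda\le\sigma$. So the denominator is bounded away from $0$ there, while the numerator is bounded.
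\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sep}(i)]
By Lemma \ref{nopole} with $\sigma=1$, the kernel $K$ is bounded and holomorphic in $x$ for $|x|<\rho$ and $0\le s\le1$. By \eqref{volt} the same holds for $H(x,1)$. Proposition \ref{exact} then extends $G$ to a bounded holomorphic function on $|x|<\rho$, and Cauchy's estimate applies.
\end{proof}

\section{Asymptotics for $C_{01\ell}(N)$}

From now on $h/k=0/1$, so that $L(x)=-\li(x)$ and $G(x)=H(x,1)/\sqrt{1-x}$. Fix $0<\delta<1/2$ so small that $|w(1/2)|e^\delta<1$. By Proposition \ref{curve} we may also fix $\rho$ and $R$ with
\[
|w_0|<\rho<|w(1-\delta)|<R<|w(1/2)|.
\]
Note that $(x,s)\in\Omega$ whenever $|x|\le R$ and $|s|\le\delta$.

Let $\gamma$ be the arc $\{w(s):1-\delta\le s\le1\}$, oriented to start at $w_0$. By \eqref{Hser}, the function $g$ of \eqref{gdef} is
\[
g(x)=\frac1{\sqrt{1-x}}\,H\Bigl(x,\,1-\frac{2\pi i\log x}{\li(x)}\Bigr).
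\]
At $x=w(s)$ the second argument equals $1-s$. Hence $g$ is holomorphic in a neighborhood of $\gamma$, and
\begin{equation}\label{gH}
g(w(s))=\frac{H(w(s),1-s)}{\sqrt{1-w(s)}}\qquad(1-\delta\le s\le1).
\end{equation}

\subsection{An integral along the curve}\label{secsplit}

\begin{prop}\label{arc}
With an implied constant depending only on $\ell$,
\[
C_{01\ell}(N)=\Re\left[\frac1{\pi i}\int_\gamma\frac{g(x)}{x^{N+1}}\,dx\right]+O(\rho^{-N}).
\]
\end{prop}

\begin{proof}
For $|x|<1/e$ and $0\le s\le1$ write $K=K_0+K_1$, where $K_0$ vanishes for $s>1-\delta$ and $K_1$ vanishes for $s\le1-\delta$. Let $H_0$ be the series \eqref{Hdef} formed with $K_0$ in place of $K$. Since $\delta<1/2$, we have $K_1*K_1=0$ on $[0,1]$, and the binomial theorem gives $H=H_0+K_1*H_0$. Also $H_0=H$ for $0\le s\le\delta$. Therefore
\begin{equation}\label{split}
G(x)=\frac{H_0(x,1)}{\sqrt{1-x}}+\int_{1-\delta}^1\Phi_s(x)\,ds
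\qquad\text{for}\qquad\Phi_s(x):=K(x,s)\frac{H(x,1-s)}{\sqrt{1-x}}.
\end{equation}
By \eqref{volt} and Lemma \ref{nopole} with $\sigma=1-\delta$, the first term extends to a bounded holomorphic function on $|x|<\rho$. Its coefficient of $x^N$ is $O(\rho^{-N})$.

Now let $1-\delta\le s\le1$ and consider $\Phi_s$ on $|x|\le R$. The factor $H(x,1-s)/\sqrt{1-x}$ is holomorphic and uniformly bounded there, by Proposition \ref{exact}. So is the sum of the terms of $K$ with $|n|\ge2$, by Lemma \ref{nopole} with $\sigma=1/2$. The terms $n=1$ and $n=-1$ have one pole each, at $w(s)$ and $\overline{w(s)}$ respectively. These points are distinct and have modulus at most $|w(1-\delta)|<R$. By compactness, $\Phi_s$ is bounded on $|x|=R$ uniformly in $s$.

At $x=w=w(s)$ we have $y_1=1$ and $\partial y_1/\partial x=(2\pi i+s\log(1-w))/(2\pi iw)\ne0$. So the pole is simple, and \eqref{wprime} gives
\[
\res_{x=w(s)}K(x,s)=-\frac{\li(w)}{4\pi^2}\cdot\frac{2\pi iw}{2\pi i+s\log(1-w)}=\frac{w'(s)}{2\pi i}.
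\]
Since $\Phi_s(x)$ is real for real $x$, its two residues are conjugate. Apply the residue theorem to $\Phi_s(x)/x^{N+1}$ on $|x|\le R$. With \eqref{gH}, the coefficient of $x^N$ in $\Phi_s$ is
\[
-2\Re\left[\frac{w'(s)}{2\pi i}\,\frac{g(w(s))}{w(s)^{N+1}}\right]+O(R^{-N}),
\]
uniformly in $s$. Integrate this from $s=1-\delta$ to $s=1$, which traverses $\gamma$ backwards, and insert the result in \eqref{split}.
\end{proof}

\subsection{Proofs of Theorems \ref{sep}(ii) and \ref{main}}

\begin{proof}[\bf Proof of Theorem \ref{sep}(ii)]
The far end of $\gamma$ has modulus greater than $\rho$, so integration by parts gives
\[
\int_\gamma\frac{g(x)}{x^{N+1}}\,dx=\frac{g(w_0)}{N}\,w_0^{-N}+\frac1N\int_\gamma\frac{(Dg)(x)}{x^{N+1}}\,dx+O(\rho^{-N}).
\]
Do this $\ell+m+1$ times. Since $|x|\ge|w_0|$ on $\gamma$, the last boundary term and the remaining integral both contribute $O(|w_0|^{-N}N^{-\ell-m-1})$. Hence
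\begin{equation}\label{parts}
\int_\gamma\frac{g(x)}{x^{N+1}}\,dx=w_0^{-N}\sum_{n=0}^{\ell+m-1}\frac{(D^ng)(w_0)}{N^{n+1}}+O\left(\frac{|w_0|^{-N}}{N^{\ell+m+1}}\right).
\end{equation}
By \eqref{aone}, $a_j=0$ for $j<\ell-1$ and $a_{\ell-1}=1$. The function $2\pi i\log x-\li(x)$ vanishes at $w_0$, so $(D^ng)(w_0)=0$ for $n<\ell$. Proposition \ref{arc} and \eqref{parts} now give the expansion with the coefficients \eqref{cdef}, for an implied constant depending only on $\ell$ and $m$.

It remains to find $c_{\ell,0}$. We have $D\bigl(2\pi i\log x-\li(x)\bigr)=2\pi i+\log(1-x)$, which equals $2\pi iz_0$ at $w_0$. Also $\sqrt{1-w_0}=e^{\pi i(z_0-1)}=-e^{\pi iz_0}$. Thus
\[
c_{\ell,0}=\frac1{\pi i}\,\frac{(2\pi iz_0)^\ell}{\sqrt{1-w_0}}=-2z_0e^{-\pi iz_0}(2\pi iz_0)^{\ell-1}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The double sum in \eqref{maineq} has finitely many terms, all with $k\ge2$. Each is $O(|w_0|^{-2N/3})$ by Theorem \ref{sep}(i), and so is absorbed by the error term in Theorem \ref{sep}(ii).
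\end{proof}

\section{Further remarks}

\subsection{The next coefficient}

Formula \eqref{cdef} is easy to use by hand. Put $Z:=2\pi iz_0$ and $P:=w_0/(1-w_0)$. With $x=w_0e^v$ we have $D=d/dv$ and
\[
2\pi i\log x-\li(x)=Zv-\frac P2v^2+\cdots,\qquad
\frac1{\sqrt{1-x}}=-e^{-\pi iz_0}\Bigl(1+\frac P2v+\cdots\Bigr).
\]
Since $a_\ell(w_0)=(\ell+1)/2-P/12$, the coefficient of $v^{\ell+1}$ in \eqref{gdef} yields
\[
c_{\ell,1}=-z_0e^{-\pi iz_0}Z^\ell\left[\ell+1-P\left(\frac16-\frac{\ell+1}Z+\frac{\ell(\ell+1)}{Z^2}\right)\right].
\]
This agrees with the value found by the saddle-point method in \cite[Section 5.4]{OS1}.

\subsection{Other sums}

The particular form of the sum in \eqref{maineq} played no part in the proof. By Theorem \ref{sep}, the expansion is unchanged if we add to $C_{01\ell}(N)$ any fixed finite linear combination of coefficients $C_{hkj}(N)$ with $k\ge2$. In particular $\farey_{100}$ may be replaced by $\farey_M$ for any fixed $M\ge1$. For $k\ge2$ we have proved only the upper bound that Theorem \ref{main} requires. The complete expansions in that case are given in \cite{OS20}.

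\end{document}
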